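# A Classification-Free Proof That d-Complete Posets Are Simultaneous and Have the Jeu de Taquin Property

Claude

*Autonomous unpublished manuscript*

## Abstract

Proctor proved that every d-complete poset is "simultaneous", and hence that jeu de taquin on such a poset does not depend on the order of the slides. His proof follows the paths of the vacancies through each of the 15 classes of irreducible d-complete posets. We give a short uniform proof of the full theorem. The vacancies are described by a chain of weights, and each link of this chain is attached to a Weyl group image of one fixed simplex. Inequalities in the Bruhat order between these simplices persist under sliding, and they force every collision to be repaired. Apart from two basic facts about roots of Coxeter groups, everything is derived from the d-complete axioms.

## 1. Introduction

The subject of this paper can be posed as a question about housing:

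**Vacated Apartments Problem.** *The apartments in a building are partially ordered by desirability. The tenants have distinct priorities, and better apartments are held by tenants of higher priority. When an empty apartment is offered, it goes to the tenant of highest priority among those living immediately below it in the order. That tenant's old apartment is offered next, and so on until nobody is eligible. One day all of the tenants in an upward closed set of apartments leave. The manager offers their apartments one at a time, working upward but otherwise in any order. In which buildings can the manager have no influence on where the remaining tenants end up?*

These buildings are the posets with the jeu de taquin (jdt) property. Young diagrams have this property by work of Schützenberger and G. Thomas, and shifted Young diagrams have it by work of Sagan and Worley. Eriksson [Eri] reproved the first result by reducing it to a comparison of two vacancies, and then using a third vacancy to "repair" a collision between them. Proctor [Pr3] called a poset simultaneous when an iterated form of this repair always succeeds. His main theorem is that all d-complete posets are simultaneous and therefore jdt.

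Proctor's proof is the only one of this theorem known to us. It depends on the classification of d-complete posets [Pr1] and on a detailed study of vacancy paths in the 15 irreducible classes, and he asked for an algebraic explanation. H. Thomas and Yong [T-Y] gave another proof of the jdt property for the minuscule posets, extending Haiman's dual equivalence [Hai]. Their key lemma is checked type by type, with a computer for $E_7$. The proof below covers all d-complete posets and yields the simultaneous property. It uses no classification, slant decomposition, planar drawing, or machine computation. The class-by-class analysis is replaced by one induction, Proposition 8.1.

The supporting ideas are known, although we prove them in the forms we need. Moving the labels through the vacancies, instead of the reverse, is tableau switching [Hai] [BSS]. Proposition 5.1 is a version of the reductions in [Eri], [Pr3, Theorem 6.5], and [T-Y]. The coloring in Section 6 is due to Proctor [Pr2], in a formulation close to Stembridge's [Ste]. Lemma 7.2 consists of standard properties of the Bruhat order, including the lifting property [Deo]. The new ingredient is the notion of a simplex "supporting" a string of vacancies. It is similar in spirit to the defining chains of standard monomial theory [LMS] and to the positively folded galleries of [G-L].

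Sections 2 and 3 contain the definitions, and Section 4 states the results. Section 5 reduces the main theorem to a statement about collisions, which is proved in Sections 6 - 8.

## 2. Jeu de Taquin, d-Complete, and Simultaneous Posets

The three properties defined here are those of [Pr3]. All posets are finite. A *filter* is an upward closed subset and an *ideal* is a downward closed subset. The filter generated by $x$ and $y$ is denoted $\langle x,y\rangle$.

Let $F$ be a filter of a poset $P$. Place distinctly numbered *bubbles* on $F$ and distinctly numbered *labels* on $P-F$, with each set of numbers increasing upward. To *slide out* a bubble, interchange it with the largest label it covers, and repeat until it covers no label. The elements it visits form its *path*. Slide out all of the bubbles in increasing order. We say $P$ is *jdt* if, for every $F$ and every labelling of $P-F$, the final locations of the labels do not depend on the numbering of the bubbles.

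A *d-interval* is an interval consisting of two incomparable elements, a chain of $m\ge1$ elements below both, and a chain of $m$ elements above both. When $m=1$ it is a *diamond*. An element $w$ *extends* the d-interval $[p,q]$ if $p$ covers $w$ and $[w,q]=\{w\}\cup[p,q]$. We say $P$ is *d-complete* if it satisfies these axioms:

(D1) If distinct elements $a$ and $b$ cover $w$, there is a diamond $[w,z]=\{w,a,b,z\}$. If $w$ extends a d-interval $[p,q]$, there is a d-interval $[w,z]=[w,q]\cup\{z\}$.

(D2) The top of a d-interval covers nothing outside that interval.

(D3) Two distinct elements cover at most one common element. At most one element extends a given d-interval.

Call distinct elements $x$ and $y$ *twins* if they have the same upper covers. Twins are incomparable. A *crucial challenge* consists of twins $x,y$ having a common lower bound, together with a labelling of $P-\langle x,y\rangle$. To answer it, place *test bubbles* $A_1,B_1$ at $x,y$, and place *repair bubbles* $G_1,G_2,\dots$, numbered upward, on an ideal of $\langle x,y\rangle-\{x,y\}$. Then perform the following stage for $i=1,2,\dots$.

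Find the path that each of $A_i$ and $B_i$ would take if it were slid out now. If the two paths are disjoint, the procedure *succeeds* and stops. Otherwise let $w_i$ be their first common element, and let $\sigma_i$ be the label there. Advance $A_i$ and $B_i$ to the elements $x_i$ and $y_i$ that precede $w_i$ on their paths. The procedure fails unless:

(i) the bubble $G_i$ exists,

(ii) some element $z_i$ covers both $x_i$ and $y_i$,

(iii) the bubble $G_i$ now slides to $z_i$, and

(iv) $\sigma_i$ exceeds the label at every other element covered by $z_i$.

If these conditions hold, slide $G_i$ to $z_i$. Replace the occupants of $z_i,x_i,y_i,w_i$ by $\sigma_i$ and new bubbles $A_{i+1},B_{i+1},L_i$ respectively. Then slide out $L_i$.

We say $P$ is *simultaneous* if every crucial challenge has an answer for which this procedure succeeds.

## 3. Meetings, Strings, Collisions

An *ordering* of a filter is a list of its elements in which larger elements precede smaller ones. Before any sliding, list the bubbles in decreasing order and then the labels in decreasing order. Their locations form an ordering of $P$.

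A bubble that is immediately followed in the list by a label may *meet* that label. The two trade places in the list, and they also trade locations in $P$ if the bubble covers the label. (If it does not, they are incomparable.) After a meeting the locations still form an ordering of $P$. So a bubble never covers a label to its left, and the first label to its right that it covers is the largest one it covers. Hence moving a bubble to the right past the labels slides it out.

The effect of a meeting depends only on the locations of its participants. Therefore *meetings may be rescheduled in any way that keeps the meetings of each participant in the same order*. In particular, we may move the largest label past all of the bubbles, then the second largest, and so on. The following notation records the locations of the bubbles during this process.

A *string* $X$ consists of a filter $F_0$ and a list of *items*. An item is a *single* element or an unordered *pair* of elements, and at most one item is a pair. Each element of an item must be maximal among the elements of $P$ that lie neither in $F_0$ nor in an earlier item. Let $F(X)$ be the filter formed by $F_0$ and all of the items. An ordering is a string with $F_0=\varnothing$ and no pair. An element is *next* for $X$ if it is maximal in $P-F(X)$.

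*Passing* a next element $c$ through $X$ produces a string $X^c$ with $F(X^c)=F(X)\cup\{c\}$. If $X$ has no items, we adjoin $c$ to $F_0$. Otherwise write $X=X'E$, where $E$ is the last item, and recurse:

(P1) If no element of $E$ covers $c$, then $X^c:=(X')^c\,E$.

(P2) If exactly one element $a$ of $E$ covers $c$, then $X^c:=(X')^a\,E^*$, where $E^*$ is $E$ with $a$ replaced by $c$.

(P3) If $E=\{a,b\}$ and both elements cover $c$, there is a *collision*. It is *repaired* if $X'=X''z$ for a single $z$ that covers $a$ and $b$, and then $X^c:=(X'')^z\,\{a,b\}\,c$.

If an unrepaired collision occurs, then $X^c$ is undefined. Otherwise the element finally adjoined to $F_0$ is called the *exit*. A *feed* for $X$ is a sequence $c_1,c_2,\dots$ in which each $c_i$ is maximal in $P-F(X)-\{c_1,\dots,c_{i-1}\}$. To pass a feed is to pass its terms in turn.

For a single item, (P1) and (P2) describe a meeting. Thus if the bubbles occupy an ordering $X$ and the labels occupy a feed for $X$, the exits are the final locations of the labels.

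## 4. Main Results and Plan of the Proof

Our goal is the main result of [Pr3]:

**Theorem 4.1.** *If $P$ is d-complete, then $P$ is simultaneous and $P$ is jdt.*

In Section 5 both assertions are deduced from the statement that all collisions are repaired:

**Theorem 4.2.** *Let $x,y$ be twins in a d-complete poset. The elements above $x$ form a chain $t_1>\dots>t_n$, where $n\ge0$, and every feed can be passed through the string $t_1\cdots t_n\{x,y\}$.*

To prove this, we color the poset and assign a weight to each filter (Section 6). The weights of the $n+1$ filters $\{t_1,\dots,t_i\}$ form a simplex, and we order its images under the Weyl group (Section 7). A simplex that supports a string gives an upper bound for the simple root attached to the last item, when that item is single. Supports persist under passing (Section 8). At a collision, the bound for the item preceding the pair is itself a simple root. This determines the color of that item and forces the repair.

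## 5. Reduction to Twins

Call two orderings of the same filter *equivalent* if every feed produces the same sequence of exits from both. By Section 3, a poset is jdt if any two orderings of the same filter are equivalent. Let $U$ and $U'$ be equivalent orderings, and let $c$ be next for them. Two facts follow directly from the recursive definition of passing:

(E1) The orderings $Uc$ and $U'c$ are equivalent.

(E2) If $p$ is the common exit of $c$, the orderings $p\,U^c$ and $p\,(U')^c$ are equivalent.

**Proposition 5.1.** *Suppose that for all twins $x,y$ in a poset $P$, the filter $\langle x,y\rangle$ has two equivalent orderings ending in $x$ and in $y$ respectively. Then $P$ is jdt.*

Proof. We show by induction on $|F|$ that all orderings of a filter $F$ are equivalent. By (E1), this holds for orderings with the same last element. So given distinct minimal elements $x,y$ of $F$, it suffices to find two equivalent orderings ending in $x$ and in $y$.

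If every minimal element of $F-\{x,y\}$ covers both $x$ and $y$, then $x,y$ are twins and $F=\langle x,y\rangle$, so the hypothesis applies. Otherwise some minimal element $u$ of $F-\{x,y\}$ fails to cover, say, $y$. If $u$ does not cover $x$, take orderings of $F-\{u\}$ ending in $x$ and in $y$, and pass $u$ through them. If $u$ covers $x$, take orderings of $F-\{x\}$ ending in $u$ and in $y$, and pass $x$ through them. In both cases induction and (E2) give the required orderings of $F$. ▯

**Proposition 5.2.** *Theorem 4.2 implies Theorem 4.1.*

Proof. A string with a pair can be expanded into two strings without a pair, by writing the pair in its two orders. Whenever $X^c$ is defined, passing $c$ through the two expansions of $X$ gives the two expansions of $X^c$, with the same exit. This is clear for (P1) and (P2). For (P3) we have
$$(X''z\,a\,b)^c=(X'')^z\,b\,a\,c,\qquad (X''z\,b\,a)^c=(X'')^z\,a\,b\,c .$$
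So Theorem 4.2 shows that $t_1\cdots t_n\,x\,y$ and $t_1\cdots t_n\,y\,x$ are equivalent. By Proposition 5.1, the poset is jdt.

Now consider a crucial challenge. Place $G_n,\dots,G_1$ at $t_1,\dots,t_n$, and pass the labels through $t_1\cdots t_n\{x,y\}$ in decreasing order. Let $\sigma_1>\dots>\sigma_m$ be the labels that cause collisions, and set $\sigma_0:=\infty$ and $\sigma_{m+1}:=-\infty$. The $i$th use of (P3) consumes $G_i$, so $m\le n$. Name the three bubbles it produces $A_{i+1},B_{i+1},L_i$.

Regard each use of (P1) - (P3) as a meeting, and reschedule the meetings into stages. In stage $i\le m$:

1. The pair meets the labels strictly between $\sigma_{i-1}$ and $\sigma_i$.
2. The bubble $G_i$ meets all labels greater than $\sigma_i$.
3. Rule (P3) is applied to $\sigma_i$.
4. The bubble $L_i$ meets all labels less than $\sigma_i$.

Stage $m+1$ consists of Step 1, and the unused repair bubbles move last. This rescheduling is allowed. In both schedules each bubble meets its labels in decreasing order, and a label $\sigma$ with $\sigma_{i-1}>\sigma\ge\sigma_i$ meets $L_1,\dots,L_{i-1}$, the pair, and $G_i,\dots,G_n$ in that order. (The label $\sigma_i$ meets the pair and $G_i$ at once.)

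These stages are the stages of Section 2. Indeed, until they both cover the label being met, $A_i$ and $B_i$ move just as they would if slid out separately. They start at incomparable elements, so a common element of their separate paths must be the location of a label to which both move. Hence the paths first intersect at the location $w_i$ of $\sigma_i$ when $i\le m$, and they are disjoint when $i=m+1$. Since the collision is repaired, Step 2 slides $G_i$ to an element $z_i$ that covers $x_i$ and $y_i$. This gives (i) - (iii). By (D1) and (D3), the interval $[w_i,z_i]$ is a diamond. By (D2), its top covers only $x_i$ and $y_i$, so (iv) is vacuous. Thus the procedure succeeds. ▯

## 6. Colors and Weights

From now on $P$ is d-complete.

**Lemma 6.1.** *(a) A d-interval is determined by its top. (b) If $x,y$ are twins, then the elements above $x$ form a chain.*

Proof. (a) By (D2), two d-intervals with top $z$ both contain all elements covered by $z$. If there are two such elements, both intervals are diamonds, and they coincide by (D3). If there is only one, deleting the tops and bottoms leaves two d-intervals with the same top. These coincide by induction, and then the deleted bottoms coincide by (D3).

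(b) By (D3), the twins have at most one upper cover. Follow covers upward, $x<z_1<z_2<\cdots$, and suppose $z_i$ is the first element with two upper covers. Repeated use of (D1) gives d-intervals $[z_i,v_1],[z_{i-1},v_2],\dots,[z_1,v_i]$. Both $x$ and $y$ extend the last of these, contradicting (D3). ▯

**Proposition 6.2.** *The elements of $P$ can be colored by the vertices of a forest $\Gamma$, using every vertex, so that:*

(C1) *If one element covers another, their colors are adjacent.*

(C2) *Elements with equal or adjacent colors are comparable.*

(C3) *If $p<q$ are consecutive among the elements of color $j$, then $[p,q]$ is a d-interval, and exactly two of its elements have colors adjacent to $j$.*

(C4) *At most one element above the highest element of color $j$ has a color adjacent to $j$.*

Proof. Let $w$ be minimal in $P$. The filter $P':=P-\{w\}$ is d-complete; color it by induction. By (C3) and (D2), each upper cover of $w$ is the lowest element of its color in $P'$.

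We first note that $w$ cannot have three upper covers $a,b,c$. Otherwise (D1) gives three distinct diamond tops $z_{ab},z_{bc},z_{ca}$. In the cycle $a,z_{ab},b,z_{bc},c,z_{ca}$, elements two steps apart are incomparable and so have different colors. The colors would then form a closed walk in a forest that never backtracks, which is impossible.

If $w$ has no upper cover, give it a new isolated color. If $w$ has just one upper cover $p$, and no other element has the color of $p$, give $w$ a new color adjacent only to that of $p$. In these cases (C1) - (C4) are clear.

Two cases remain, and in each (D1) provides a d-interval $[w,z]$. If $w$ has two upper covers $p$ and $q$, take the diamond $\{w,p,q,z\}$. If $w$ has one upper cover $p$, let $q$ be the next higher element of the color of $p$. Then $w$ extends $[p,q]$, and we take $[w,z]=[w,q]\cup\{z\}$. Let $j$ be the color of $z$. In both cases the colors of $p$ and $q$ are adjacent to $j$. By (C3) and Lemma 6.1(a), no element of $P'$ below $z$ has color $j$.

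Suppose $u\in P'$ is below $z$ and has a color adjacent to $j$. A chain of covers from $z$ down to $u$ gives a walk in $\Gamma$ that leaves $j$ and never returns. Since $\Gamma$ is a forest, the first step of this walk goes to the color of $u$. By (D2), the first step of the chain stays within $[w,z]$. Since the upper covers of $w$ are the lowest elements of their colors, it follows that $u\in\{p,q\}$.

So every element of $P'$ whose color is equal or adjacent to $j$ is $p$, or $q$, or weakly above $z$. Giving $w$ the color $j$ therefore preserves (C1) - (C4). ▯

Let $V$ be the real vector space with basis consisting of a vector $\lambda$ and a *simple root* $\alpha_j$ for each color $j$. Define a symmetric bilinear form on $V$ as follows. The *pairing* $(\alpha_i,\alpha_j)$ is $2$, $-1$, or $0$ according as $i$ and $j$ are equal, adjacent, or neither. Set $(\lambda,\alpha_j):=0$ if the element described in (C4) exists, and $(\lambda,\alpha_j):=1$ if it does not. Set $(\lambda,\lambda):=0$.

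When $(\beta,\beta)=2$, let $s_\beta v:=v-(v,\beta)\beta$. Let $W$ be the group generated by the reflections $s_j:=s_{\alpha_j}$. The *roots* are the images of the simple roots under $W$. Write $v\le v'$ if $v'-v$ is a nonnegative integer combination of simple roots. We use two standard facts [Hum, Sections 5.4 and 5.6]: every root is positive or negative in this order, and $s_j$ permutes the positive roots other than $\alpha_j$. Note that $(\lambda,\beta)\ge0$ for every positive root $\beta$.

If $p\in P$ has color $j$, write $\alpha_p:=\alpha_j$ and $s_p:=s_j$. The *weight* of a filter $F$ is $\lambda-\sum_{p\in F}\alpha_p$. The weight of a string $X$ is the weight of $F(X)$.

**Lemma 6.3.** *Let $F$ be a filter of weight $\mu$. If $c$ is maximal in $P-F$, then $(\mu,\alpha_c)=1$. If $e$ is minimal in $F$, then $(\mu,\alpha_e)=-1$. For such $c$ and $e$, the pairing $(\alpha_e,\alpha_c)$ is $-1$ if $e$ covers $c$ and is $0$ otherwise.*

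Proof. By (C2), the elements of $F$ that contribute to $(\mu,\alpha_c)$ are the elements above $c$ whose colors are equal or adjacent to that of $c$. If $c$ is the highest element of its color, the pairing is $1$ by the definition of $\lambda$. By (C3), descending to the next element of that color changes it by $-2+2=0$. The second claim follows by applying the first to $F-\{e\}$. Finally, if $e$ does not cover $c$ then the two are incomparable, so the last claim follows from (C1) and (C2). ▯

## 7. Simplices

Fix twins $x,y$, and let $t_1>\dots>t_n$ be the chain above them. For $0\le i\le n$, let $\lambda_i$ be the weight of $\{t_1,\dots,t_i\}$. A chain contains no d-interval, so the colors of $t_1,\dots,t_n,x$ are distinct by (C3). They form a path in the forest $\Gamma$, so only consecutive ones are adjacent. The same holds for $t_1,\dots,t_n,y$. Together with Lemma 6.3 and (C2), this gives
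$$(\lambda_i,\alpha_{t_k})=\delta_{i,k-1}-\delta_{i,k},\qquad(\lambda_i,\alpha_x)=(\lambda_i,\alpha_y)=\delta_{i,n},\qquad(\alpha_x,\alpha_y)=0.\tag{1}$$
Thus $s_{t_k}$ transposes $\lambda_{k-1}$ and $\lambda_k$ and fixes the other $\lambda_i$. For $h\ne i$, the difference $\lambda_h-\lambda_i$ is therefore a root. It pairs to $1$ with $\lambda_h$, to $-1$ with $\lambda_i$, and to $0$ with the others.

**Lemma 7.1.** *If $\beta$ is a positive root and $(\lambda_i,\beta)<0$, then $\beta=\lambda_h-\lambda_i$ for some $h<i$.*

Proof. Use induction on $i$. The case $i=0$ cannot occur, since $\lambda_0=\lambda$. If $\beta=\alpha_{t_i}$, take $h=i-1$. Otherwise $s_{t_i}\beta$ is a positive root that pairs negatively with $\lambda_{i-1}$. So it equals $\lambda_h-\lambda_{i-1}$ for some $h<i-1$. Now apply $s_{t_i}$. ▯

A *simplex* is an image under $W$ of the set $\Lambda:=\{\lambda_0,\dots,\lambda_n\}$, and its elements are its *vertices*. Any two vertices of a simplex $\Sigma$ differ by a root, so we may list them as $\Sigma(0)>\dots>\Sigma(n)$. Transporting Lemma 7.1 by $W$ gives:

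(∗) If the pairings of a root $\beta$ with the vertices of $\Sigma$ take both positive and negative values, then $\beta$ is a difference of two vertices. In this case $s_\beta\Sigma=\Sigma$.

We say $\Sigma$ *admits* a positive root $\beta$ if all of these pairings are nonnegative. In that case write $s_\beta\Sigma\preceq\Sigma$, and extend $\preceq$ reflexively and transitively. This is a form of the Bruhat order, turned upside down.

**Lemma 7.2.** *(a) If $\Sigma\preceq\Theta$, then $\Sigma(i)\le\Theta(i)$ for all $i$.*

*(b) If $\Sigma$ admits $\alpha_j$, then $(s_j\Sigma)(i)=s_j(\Sigma(i))$ for all $i$.*

*(c) Suppose $\Sigma\preceq\Theta$. If $\Sigma$ admits $\alpha_j$, then $s_j\Sigma\preceq s_j\Theta$. Otherwise $\Sigma\preceq s_j\Theta$.*

Proof. (a) We may assume that $\Sigma=s_\beta\Theta$, where $\Theta$ admits $\beta$. Then $s_\beta$ weakly lowers every vertex of $\Theta$. So at least $n-i+1$ vertices of $\Sigma$ are $\le\Theta(i)$.

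(b) An admitted root is not a difference of vertices. So $s_j$ sends the positive differences of vertices to positive roots.

(c) Let $\pi\Sigma$ be $s_j\Sigma$ if $\Sigma$ admits $\alpha_j$, and $\Sigma$ otherwise. In the latter case (∗) shows that $s_j\Sigma$ either equals $\Sigma$ or admits $\alpha_j$. Hence we always have $\pi\Sigma\preceq\Sigma$ and $\pi\Sigma\preceq s_j\Sigma$. So it suffices to prove that $\Sigma\preceq\Theta$ implies $\pi\Sigma\preceq\pi\Theta$.

We may again assume that $\Sigma=s_\beta\Theta$, where $\Theta$ admits $\beta$. If $\beta=\alpha_j$, then $\pi\Sigma\preceq\Sigma=\pi\Theta$. Otherwise $s_j\beta$ is a positive root admitted by $s_j\Theta$, which gives $s_j\Sigma\preceq s_j\Theta$. Then $\pi\Sigma$ lies below both $\Theta$ and $s_j\Theta$, and one of these is $\pi\Theta$. ▯

## 8. Supports and Repairs

The following definition is recursive in the number of items.

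**Definition.** Let $X$ be a string of weight $\mu$ with $k\le n$ single items. A simplex $\Theta$ *supports* $X$ if $\Theta(k)=\mu$ and, when $X=X'E$ has a last item $E$, there is a *witness*. A witness is a simplex $\Sigma\preceq\Theta$ with $\Sigma(k)=\mu$ such that:

(S1) If $E$ is single, then $\Sigma':=\Sigma$ supports $X'$.

(S2) If $E=\{a,b\}$, then $\Sigma':=s_as_b\Sigma$ supports $X'$, and some $\varphi\in W$ satisfies
$$\varphi\Lambda=\Sigma,\qquad\varphi\lambda_n=\mu,\qquad\varphi\{\alpha_x,\alpha_y\}=\{-\alpha_a,-\alpha_b\}.$$

Let $\mu':=\mu+\sum_{e\in E}\alpha_e$ be the weight of $X'$. We will use two consequences of the definition:

(F1) If $\Theta$ supports $X$, then so does every $\Theta^*\succeq\Theta$ with $\Theta^*(k)=\mu$.

(F2) For $e\in E$, the root $\alpha_e$ pairs to $1$ with $\mu'$, to $-1$ with $\mu$, and to $0$ with all other vertices of $\Sigma$. In (S2), the simplex $\Sigma'$ is $\Sigma$ with $\mu$ replaced by $\mu'$.

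Here (F2) holds in (S1) because $\alpha_e=\mu'-\mu$ is a difference of vertices. It holds in (S2) by (1).

**Proposition 8.1.** *Suppose $\Theta$ supports a string $X$ of weight $\mu$, and suppose $\Theta$ admits $\alpha_j$.*

*(a) If $(\mu,\alpha_j)=0$, then $s_j\Theta$ supports $X$.*

*(b) If $c$ is next for $X$ and has color $j$, then $X^c$ is defined and $s_j\Theta$ supports $X^c$.*

Proof. We prove both parts together by induction on the number of items. Let $k$ be the number of single items; passing does not change it. In (b) we have $(\mu,\alpha_j)=1$. By Lemma 7.2(b), in both parts $(s_j\Theta)(k)=s_j\mu$ is the required weight. This settles the case of no items. Now let $X=X'E$, and let $\Sigma,\Sigma',\mu'$ be as above.

Suppose that $\Sigma$ does not admit $\alpha_j$, or that $s_j\Sigma=\Sigma$. Then $\Sigma\preceq s_j\Theta$ by Lemma 7.2(c), and so $\mu\le s_j\mu$ by Lemma 7.2(a). Hence we are in part (a), and $\Sigma$ is still a witness.

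So we may assume that $\Sigma$ admits $\alpha_j$ and that some vertex of $\Sigma$ pairs positively with $\alpha_j$. Then $s_j\Sigma\preceq s_j\Theta$. By (F1), it suffices to prove the conclusion for $s_j\Sigma$ in place of $s_j\Theta$.

By Lemma 6.3, no element of $E$ has color $j$. Let $d$ be the number of elements of $E$ whose colors are adjacent to $j$, so that
$$(\mu',\alpha_j)=(\mu,\alpha_j)-d .$$
In (b), these $d$ elements are the elements of $E$ that cover $c$. There are three cases, corresponding to (P1) - (P3).

*Case 1: $d=0$.* The simplex $\Sigma'$ admits $\alpha_j$ by (F2). By induction, $s_j\Sigma'$ supports $X'$ in (a) and $(X')^c$ in (b). The reflection $s_j$ fixes $\alpha_e$ for each $e\in E$. So $s_j\Sigma$ serves as its own witness, with $s_j\varphi$ replacing $\varphi$ in (S2).

*Case 2: $d=(\mu,\alpha_j)=1$.* We are in (b), and exactly one $a\in E$ covers $c$. Since $(\mu',\alpha_j)=0$, the simplex $\Sigma'$ admits $\alpha_j$. By induction using (a), the simplex $s_j\Sigma'$ supports $X'$. By (F2), both $\Sigma$ and $\Sigma'$ admit $s_j\alpha_a=\alpha_a+\alpha_j$. So both $s_j\Sigma$ and $s_j\Sigma'$ admit $\alpha_a$. By induction using (b), the simplex $s_as_j\Sigma'$ supports $(X')^a$.

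We also have $s_as_j\Sigma\preceq s_j\Sigma$, and the $k$th vertex of each is $\mu-\alpha_j$. The element $s_as_j$ sends $\alpha_a$ to $\alpha_c$, and it fixes $\alpha_b$ if $E=\{a,b\}$. So $s_as_j\Sigma$ is a witness that $s_j\Sigma$ supports $X^c=(X')^aE^*$, with $s_as_j\varphi$ replacing $\varphi$ in (S2).

*Case 3: $d>(\mu,\alpha_j)$.* Now $(\mu',\alpha_j)<0$. So $\mu'$ is not a vertex of $\Sigma$, and $E$ must be a pair $\{a,b\}$.

We first show that this is a collision. The root $\beta:=\varphi^{-1}\alpha_j$ pairs nonnegatively with every $\lambda_i$ and positively with at least one. It is positive, since otherwise Lemma 7.1 would make $-\beta$ a difference of vertices of $\Lambda$. It is neither $\alpha_x$ nor $\alpha_y$, since $\varphi$ sends these to negative roots. Hence $s_xs_y\beta$ is positive. The element $\varphi s_xs_y=s_as_b\varphi$ sends $\Lambda,\ \lambda_n,\ s_xs_y\beta$ to $\Sigma',\ \mu',\ \alpha_j$ respectively. So $(\lambda_n,s_xs_y\beta)<0$, and Lemma 7.1 gives
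$$\alpha_j=\nu-\mu'\quad\text{for some vertex }\nu\text{ of }\Sigma'.$$
Since $\mu'=\Sigma'(k)$ and $\alpha_j$ is simple, we have $k\ge1$ and $\nu=\Sigma'(k-1)$. By (F2), we get $(\alpha_j,\alpha_a)=(\alpha_j,\alpha_b)=-1$, so $d=2$. Also $(\mu',\alpha_j)=-1$, so $(\mu,\alpha_j)=1$. Thus we are in (b), and both $a$ and $b$ cover $c$.

Next we show that the collision is repaired. Since $k\ge1$, we have $X'=X''z$ for a single $z$. Let $\Sigma''\preceq\Sigma'$ be a witness that $\Sigma'$ supports $X'$. Then $\Sigma''$ supports $X''$, and Lemma 7.2(a) gives
$$\mu'+\alpha_z=\Sigma''(k-1)\le\Sigma'(k-1)=\mu'+\alpha_j .$$
Therefore $z$ has color $j$. By Lemma 6.3, it covers $a$ and $b$. So $X^c=(X'')^z\{a,b\}\,c$ is defined.

It remains to support $X^c$. By (F1), the simplex $\Sigma'$ supports $X''$, whose weight is $\nu$. The roots $\alpha_a$ and $\alpha_b$ are admitted by $\Sigma'$, and they are orthogonal to $\nu$ and to each other. Two inductive uses of (a) show that $\Sigma=s_bs_a\Sigma'$ supports $X''$. An inductive use of (b) then shows that $s_j\Sigma$ supports $(X'')^z$.

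All vertices of $\Sigma$ other than $\nu$ and $\mu$ are orthogonal to $\alpha_a$, $\alpha_b$, and $\alpha_j$. Set $\Xi:=s_as_bs_j\Sigma$. The three simplices below therefore differ only in the vertices shown:

| | vertex $k-1$ | vertex $k$ |
|---|---|---|
| $\Sigma$ | $\nu$ | $\mu$ |
| $s_j\Sigma$ | $\mu'$ | $\mu-\alpha_j$ |
| $\Xi$ | $\mu$ | $\mu-\alpha_j$ |

The element $r:=s_js_as_bs_j$ interchanges $\alpha_a$ and $\alpha_b$, fixes $\mu$, and sends $\nu$ to $\mu-\alpha_j$. So $r\Sigma=\Xi$. Since $s_as_b\Xi=s_j\Sigma$ supports $(X'')^z$, the simplex $\Xi$ supports $(X'')^z\{a,b\}$: it is its own witness, with $r\varphi$ in (S2). Finally, $s_j\Sigma$ admits the orthogonal roots $\alpha_a$ and $\alpha_b$, so $\Xi\preceq s_j\Sigma$. Hence $\Xi$ is a witness that $s_j\Sigma$ supports $X^c$. ▯

Proof of Theorems 4.2 and 4.1. The elements above $x$ form a chain by Lemma 6.1(b). The simplex $\Lambda$ supports $t_1\cdots t_k$ for each $k\le n$, serving as its own witness. Hence $s_xs_y\Lambda$ supports $t_1\cdots t_n\{x,y\}$, with $\varphi=s_xs_y$.

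Now suppose $\Theta$ supports a string $X$ with $n$ single items, and let $c$ be next for $X$. The root $\alpha_c$ pairs to $1$ with the lowest vertex $\Theta(n)$. If it paired negatively with a vertex $\nu$, then (∗) would give $\alpha_c=\Theta(n)-\nu<0$. So $\Theta$ admits $\alpha_c$. By Proposition 8.1(b), the string $X^c$ is defined and is supported by $s_c\Theta$. It again has $n$ single items, so the argument can be repeated along any feed. This proves Theorem 4.2, and Theorem 4.1 follows by Proposition 5.2. ▯
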